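# IRRATIONAL ROTATIONS IN THE CANONICAL DECOMPOSITION OF SURFACE BUNDLES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A one-cusped hyperbolic 3-manifold has a canonical decomposition into convex ideal polyhedra, due to Epstein and Penner [8]. We call these 3-dimensional polyhedra its *cells*. For a once-punctured torus bundle, no geometry is needed to find them. Lackenby [18] proved that they form the monodromy triangulation of Floyd and Hatcher [9], with one tetrahedron for each letter $L$ or $R$ of the monodromy. In particular, along a family of monodromies $\Phi^n\Psi$, the number of cells grows at an integer rate.

One would like such a description for other fibres. We show that the situation is entirely different in every higher genus.

**Theorem 1.** *Let $S$ be a once-punctured surface of genus $g\ge2$. There are mapping classes $\Phi,\Psi$ of $S$ such that the bundle $M_n$ with monodromy $\Phi^n\Psi$ is hyperbolic for large $n$, and the following holds for some transcendental number $C>0$.*

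- *If $g=2$, the canonical decomposition of $M_n$ has $Cn+o(n)$ cells.*
- *If $g\ge3$, it has $Cn+o(n)$ cells that are not tetrahedra.*

The punctured torus case goes back to Jørgensen, and was also treated by Akiyoshi, Sakuma, Wada and Yamashita [2] and by Guéritaud [13]. Guéritaud and Schleimer [14] found a similar combinatorial description for generic long Dehn fillings. For other fibres, the natural candidate was Agol's veering triangulation [1]. This need not be geometric [15], and generically it is not [10]. Ge [11] has recently shown that a canonical decomposition can always be subdivided into a geometric triangulation, but this does not identify its cells.

The results of [10, 15] dispose of one proposed rule. The next theorem disposes of every rule that a finite or pushdown automaton could carry out. By a *cusp point* we mean a lift of the puncture to the circle at infinity of the universal cover of the fibre.

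**Theorem 2.** *For the same $\Phi$ and $\Psi$, there is a set $X$ of $2g$ cusp points such that the following language is not context-free: the words in $\Phi$ and $\Psi$ whose bundle is hyperbolic and has a canonical cell spanned by $X$.*

For the once-punctured torus, the corresponding languages in $L$ and $R$ are regular, by [18]. We obtain both theorems by determining all but $o(n)$ cells of $M_n$.

**Theorem 3.** *There is an angle $\theta$, an irrational multiple of $\pi$, with*
$$\cos\theta=\frac{1-\sqrt{4-2\cos(\pi/2g)}}{\sqrt2},$$
*and an integer $q\ge 1$, with the following property. All but boundedly many cells of $M_n$ fall into $qn$ consecutive blocks of bounded size. The circle is divided into finitely many arcs, each labelled by an explicit collection of cells. For all but $o(n)$ values of $k\le qn/2$, the $k$th block is the label of the arc containing $k\theta$. An analogous statement holds for the other half of the blocks.*

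The labels are given in Proposition 7. For a single end, nothing more complicated than a rotation can occur, whatever the monodromy.

**Theorem 4.** *Let $\Phi$ be any pseudo-Anosov class of a once-punctured surface. Consider a doubly degenerate surface group having the attracting lamination of $\Phi$ as an ending lamination. Given a finite set $X$ of cusp points, let $E$ be the set of $k\ge0$ for which $\Phi^kX$ spans a canonical cell. On each residue class modulo some integer, $E$ agrees up to density zero with the set of times at which an orbit of a torus translation visits an open set with boundary of measure zero.*

The torus may be a point. Our results concern the canonical decomposition only, and leave open whether some other geometric triangulation has a combinatorial description. We also do not prove a version of Theorem 4 for all families $\Phi^n\Psi$.

The proof of Theorem 3 runs as follows. We construct a very symmetric bundle whose canonical decomposition contains an antiprism in each period. The class $\Psi$ breaks part of the symmetry. The resulting disturbance decays exponentially along the manifold, but however small it becomes, its direction decides how each antiprism is subdivided. In each period it is multiplied by a complex eigenvalue, and $\theta$ is the argument of this eigenvalue.

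The view of a fibre group as a hyperbolic fixed point is due to McMullen [21] and Kapovich [16]. Our use of ending laminations to compare different bundles follows [10].

## 2. A bundle built from antiprisms

A non-zero vector $v\in\mathbb C^2$, which we call a *spinor*, determines a horoball centred at $v_1/v_2$. Points of $\mathbb H^3$ are positive definite Hermitian forms $H$ of determinant one, and the signed distance from $H$ to this horoball is $\log H(v)$. A non-coplanar set $X$ of cusp points *spans a canonical cell* if its horoballs are exactly the nearest ones to some point of $\mathbb H^3$. We call this point a *Ford vertex*. This definition applies equally to surface groups.

We use the standard local criterion [24, 14]. A decomposition into convex ideal polyhedra is canonical if each polyhedron has a Hermitian form equal to $1$ on its vertices, and, across each face, the form of one polyhedron exceeds $1$ at a vertex of the other.

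Write $[v,w]=v_2w_1-v_1w_2$. This is a complex version of Penner's $\lambda$-length [23].

### The fibre and the monodromy

Take the regular ideal $4g$-gon in $\mathbb H^2$, with vertices $V_0,W_0,V_1,W_1,\dots$ in order. Let $G'$ be generated by the rotation $\sigma:V_j\mapsto V_{j+1}$ and the half-turns about the midpoints of two consecutive sides. Then $G'\cong\mathbb Z_{2g}*\mathbb Z_2*\mathbb Z_2$. Let $G$ be the subgroup of words of even length, and let $\Omega$ be the set of cusp points.

The orbifold $O=\mathbb H^2/G$ is a torus with one puncture and one cone point of order $g$. The deck involution $\iota$ of $O\to\mathbb H^2/G'$ is an elliptic involution fixing both. The usual commutator gluing of the $4g$-gon gives $S$, as a cyclic cover of $O$ of degree $g$.

Cut the $4g$-gon into the polygon with vertices $W_j$ and the ears $W_{j-1}V_jW_j$. Perform two flips, $G'$-equivariantly.

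- Flip $V_jW_j$. The ears become $W_{j-1}Q_jW_j$, where $Q_j$ is the image of $W_{j-1}$ under the half-turn reversing $V_jW_j$.
- Flip $Q_jW_j$ in the same way. The ears become $W_{j-1}U_{j-1}W_j$.

The new $4g$-gon $W_0,U_0,W_1,U_1,\dots$ tiles $\mathbb H^2$ in the same pattern as the old one. So $V_j\mapsto W_j$, $W_j\mapsto U_j$ defines a permutation $\varphi$ of $\Omega$ that normalises $G$ and $G'$. We also write $\varphi$ for the resulting mapping class of $O$. It commutes with $\iota$. Some power $\varphi^q$ lifts to $S$, and we let $\Phi$ be a lift.

As in [9], these moves decompose the mapping torus of $\Phi$. Each of its $q$ periods consists of

- one antiprism, with bottom face $\{V_j\}$ and top face $\{W_j\}$;
- $g$ tetrahedra of the form $W_{j-1}V_jQ_jW_j$;
- $g$ tetrahedra of the form $W_{j-1}Q_jU_{j-1}W_j$.

### Coordinates

A *decoration* is a map $\mathbf v:\Omega\to(\mathbb C^2-0)/\pm1$ that is equivariant for some representation $G\to PSL(2,\mathbb C)$. We consider decorations up to $SL(2,\mathbb C)$ and scalars, and use the same letter for a cusp point and its spinor. Set
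$$\alpha=\frac{\pi}{4g},\qquad \zeta=e^{2i\alpha},\qquad c=\zeta+\zeta^{-1},\qquad d=\zeta-\zeta^{-1},\qquad m=\sqrt{4-c}.$$
Note that $\sqrt2\le c<2$. For $x,y,z\ne0$ and small $a,b$, choose $\xi$ with $\xi^2d=z$, and put
$$V_j=\xi\Big(\zeta^j(1+(-1)^ja),\ \zeta^{-j}(1+(-1)^jb)\Big),\qquad W_j=\frac{yV_j+xV_{j+1}}{[V_j,V_{j+1}]}.\tag{1}$$
Then $[V_j,W_j]=x$ and $[W_j,V_{j+1}]=y$.

Let $\sigma^2$ act by $\mathrm{diag}(\zeta^2,\zeta^{-2})$. Let the side pairings act by
$$(V_{j+1},W_{j+1})\mapsto(W_j,-V_j),\qquad (W_{j+1},V_{j+2})\mapsto(V_{j+1},-W_j).$$
Since $G$ is the free product of $\langle\sigma^2\rangle$ and the groups generated by the two pairings with $j=0$, this defines a decoration. Every nearby decoration has the same form, because an element of finite order can only be deformed by conjugation, and paired sides have equal brackets up to sign. The involution $\iota$ fixes $x,y,z$ and negates $w=(a,b)$.

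Write $(x',y',z',a',b')$ for the coordinates of $\mathbf v\circ\varphi$. We find $z',a',b'$ by putting the $W_j$ in the form that (1) prescribes for the $V_j$, using a diagonal matrix. With $z_j=[W_j,W_{j+1}]$, the side pairings give
$$Q_j=\frac{yV_j+z_jW_j}{x},\quad y'=\frac{y^2+z_0z_1}{x},\qquad U_{j-1}=\frac{y'Q_j+z_jW_j}{y},\quad x'=\frac{y'^2+z_0z_1}{y}.\tag{2}$$
When $w=0$, we have $w'=0$ and $z'=z_j=(x^2+cxy+y^2)/z$. This is the exchange relation of Chekhov and Shapiro [6].

Let $u$ be the root of $u^2+(c-1)u+2=0$ with positive imaginary part. Then
$$x=u,\qquad y=1,\qquad z^2=u-1,\qquad w=0$$
is a fixed point, which we call $\mathbf v_*$. From now on, $z$ usually denotes this value. Put $A=1+u\zeta$ and $B=1+u\zeta^{-1}$. From $u\bar u=2$ and $u+\bar u=1-c$ we get
$$|z|^4=c+2,\quad |u+2|^2=2m^2,\quad AB=z^2,\quad A\bar B=\zeta+\zeta^2,\quad |A|^2+|B|^2=(3-c)(c+2).$$
Also $|A|<|B|$. Define $\tau>0$ by $e^{2\tau}=|B|/|A|$, so that
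$$2\cosh2\tau=(3-c)\sqrt{c+2}.\tag{3}$$

**Proposition 5.** *The mapping torus of $\Phi$ is hyperbolic, and its fibre group has decoration $\mathbf v_*$. The above decomposition is the canonical one.*

*Proof.* The horoball of $V_j$ is centred at $e^{4ij\alpha}$. That of $W_j$ is centred at $e^{4ij\alpha}A/B=e^{-2\tau}e^{i(4j+3)\alpha}$. These points interlace on two concentric circles, so their convex hull is an antiprism with the prescribed faces.

Up to symmetry there are four faces. At each, we check that the adjacent polyhedra are non-degenerate, lie on opposite sides, and satisfy the local criterion.

*The face $\{W_j\}$.* The points $V_j,W_j,U_j$ lie on circles of radii $1,e^{-2\tau},e^{-4\tau}$, so the two antiprisms are on opposite sides. The form
$$H_t(v)=e^t|v_1|^2+e^{-t}|v_2|^2$$
takes the value $2|\xi|^2\cosh(t-2k\tau)$ on $\varphi^kV_j$. Hence a multiple $H_*$ of $H_\tau$ equals $1$ on the $V_j$ and $W_j$, and exceeds $1$ on the $U_j$.

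*The faces $W_{-1}V_0W_0$ and $V_0W_0V_1$.* The tetrahedra attached to the antiprism along these have fourth vertices $Q_0$ and $Q'=\varphi^{-1}Q_1$. We have
$$uW_{-1}=zV_0-W_0,\quad uV_1=zW_0-V_0,\quad uQ_0=V_0+zW_0,\quad uQ'=zV_0+W_0.$$
Exchanging $V_0$ and $W_0$ exchanges the two cases, so consider the first. Give $sV_0+tW_0$ the coordinate $zt/s$. The face then lies over the real line, while $V_1$ and $Q_0$ are at $-z^2$ and $z^2$, on opposite sides of it.

The Hermitian product $H_*(V_0,W_0)$ is real, since $A/z$ and $B/z$ are reciprocals. The cross terms therefore cancel in
$$2H_*(W_{-1})+2H_*(Q_0)=2+2|z|^2.$$
So $H_*(Q_0)=|z|^2>1$.

*The face $W_{-1}Q_0W_0$.* Here
$$W_{-1}=zQ_0-W_0,\qquad V_0=uQ_0-zW_0,\qquad U_{-1}=Q_0+zW_0.$$
Give $sQ_0+tW_0$ the coordinate $zt/s$. The face again lies over the real line, and $V_0$ and $U_{-1}$ are at $u^{-1}-1$ and $u-1$, on opposite sides.

Let $H$ equal $1$ on $Q_0,W_0,W_{-1},U_{-1}$, and let $\omega=H(Q_0,W_0)$. Then $2\,\mathrm{Re}(z\omega)=|z|^2=-2\,\mathrm{Re}(\bar z\omega)$. As $u\bar z=\bar z+|z|^2z$, we obtain
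$$H(V_0)=2+2|z|^2-|z|^4,$$
which exceeds $1$ because $|z|^2<2$.

The polyhedra around each edge close up in $\mathbb H^3$, so each angle sum is a positive multiple of $2\pi$. The horoballs match across all the faces, and are preserved by the monodromy. So the cusp cross-section is a Euclidean cone torus, and by Gauss–Bonnet every angle sum is $2\pi$. Thus we have the complete hyperbolic structure, and the local criterion applies. $\square$

In particular, $\varphi$ is pseudo-Anosov. Its attracting and repelling laminations $\nu^+$ and $\nu^-$ are invariant under $\iota$.

## 3. Subdividing the antiprism

We use two facts about doubly degenerate surface groups. Such a group is decorated by the spinors $v$ for which $v'\mapsto v'+[v,v']v$ is a positively oriented peripheral generator.

- The ending laminations give an equivariant homeomorphism from the space of these groups to the space of ordered pairs of distinct ending laminations ([4] and [19, §6]).
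- Algebraic convergence within this space is also geometric convergence (Thurston; see [5]).

For distinct ending laminations $\mu^\pm$ of $O$, apply the first fact to their lifts to $S$. By uniqueness, the resulting representation extends to $G$. We write $\mathbf v(\mu^-,\mu^+)$ for its decoration, orienting $S$ so that $\mathbf v_*=\mathbf v(\nu^-,\nu^+)$.

**Lemma 6.** *Let $\mathbf v_i\to\mathbf v$ be doubly degenerate, let $K\subset\mathbb H^3$ be compact, and let $D>0$. There is a finite set of cusp points which, for large $i$, accounts for every horoball of $\mathbf v_i$ within distance $D$ of $K$.*

*Proof.* Let $\rho_i\to\rho$ be the representations. If the lemma fails, then along a subsequence there are distinct peripheral generators $\gamma_i$ with $\rho_i(\gamma_i)$ bounded. By geometric convergence, we may assume that $\rho_i(\gamma_i)\to\rho(\gamma)$ for some $\gamma$. Then $\rho_i(\gamma^{-1}\gamma_i)\to1$. Jørgensen's inequality forces $\gamma_i=\gamma$ for large $i$, which is a contradiction. $\square$

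The *block* of a decoration consists of those canonical cells, modulo $\pi_1S$, whose vertices all belong to one of the $2g+1$ polyhedra listed in §2, but do not all lie in $\{W_j\}$. The *$k$th block* of $\mathbf v$ is the image under $\varphi^k$ of the block of $\mathbf v\circ\varphi^k$. Blocks have bounded size. Different blocks are disjoint, since two polyhedra of §2 share more than three vertices only along a polygon $\{\varphi^kV_j\}$.

Let $\Lambda$ be the derivative of $w\mapsto w'$ at $\mathbf v_*$, and set
$$f^\pm(a,b)=e^{\pm\tau}a+e^{\mp\tau}b,\qquad \kappa=\frac1{2\cos\alpha}.$$

**Proposition 7.** *Let $\mathbf v_i\to\mathbf v_*$ be doubly degenerate, with coordinates $w_i\neq0$ such that $w_i/|w_i|\to w$. Put*
$$h^-=\mathrm{Re}\,f^-(w),\qquad h=\mathrm{Re}\,f^+(w),\qquad h'=\mathrm{Re}\,f^-(\Lambda w).$$
*Suppose that none of $h^-,\ h,\ h',\ h+\kappa h',\ h'+\kappa h$ vanishes. For large $i$, the block of $\mathbf v_i$ depends only on the signs of these five numbers, and consists of*

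- *the $2g$ original tetrahedra;*
- *a central cell, spanned by the $V_j$ with $(-1)^jh<0$ and the $W_j$ with $(-1)^jh'<0$;*
- *$3g$ further tetrahedra, or $4g$ if $h(h+\kappa h')<0$ or $h'(h'+\kappa h)<0$;*
- *a thin cell spanned by all the $V_j$, present if and only if $hh^-<0$.*

*Proof.* The original tetrahedra persist, by Lemma 6.

Consider next a cell whose vertices lie in $\{V_j\}$. Some non-zero diagonal Hermitian form takes equal values on $V_0$ and $V_1$, and hence on all the $V_j$. This value is non-zero, as the cell is not planar. So, up to scale, this is the form of the cell. Hence the cell has all the $V_j$ as vertices, and its Ford vertex is some $H_t$. Now
$$H_t(V_0)-H_t(V_1)=4|\xi|^2\,\mathrm{Re}(e^ta_i+e^{-t}b_i).$$
For $\mathbf v_*$, the $V_j$ are exactly the nearest horoballs to $H_t$ when $|t|<\tau$, and a neighbouring polygon is nearer when $|t|>\tau$. So, by Lemma 6, the cell exists for large $i$ exactly when the above function changes sign between $-\tau$ and $\tau$, that is, when $hh^-<0$. In that case $\mathrm{Re}\,a_i$ and $\mathrm{Re}\,b_i$ have opposite signs, and the $V_j$ are indeed not coplanar.

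It remains to treat cells with vertices in both $\{V_j\}$ and $\{W_j\}$. Choose the diagonal form with mean value $1$ on each of these sets. It tends to $H_*$, and its values are
$$1+(-1)^j\delta_i(h+o(1))\ \text{ on }V_j,\qquad 1+(-1)^j\delta_i(h'+o(1))\ \text{ on }W_j,$$
where $\delta_i=|w_i|/\cosh\tau$. In the limit, the matrices $vv^*$ form two regular polygons of equal radius in parallel planes, with vertices in the directions $4j\alpha$ and $(4j+3)\alpha$. We are thus led to the subdivision of this antiprism given by the lower convex hull for the heights $(-1)^jh$ and $(-1)^jh'$.

We find it by the Cayley trick [7]. Given a linear function $\ell$ on the plane, minimise height minus $\ell$ on each polygon separately. No chord of one polygon is parallel to a chord of the other. So the cells are exactly those unions of the two minimising sets that have at least four points.

Let $\Gamma$ be the set of $\ell$ for which the minimum on the first polygon is not unique. It consists of $g$ Y-shaped trees, joined at the origin. Each has a stem pointing towards a high vertex, of length proportional to $|h|$. From the end of the stem leave two rays, at angles $\pm2\alpha$ to it. Define $\Gamma'$ similarly. We may scale so that the stems have lengths $|h|$ and $|h'|$.

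The origin gives the central cell. The $2g$ ends of stems, and the other crossings of $\Gamma$ with $\Gamma'$, give the remaining cells. Each tree lies in an open sector of half-angle $2\alpha$, so away from the origin it can meet only the nearest tree of the other graph.

If $hh'>0$, neighbouring stems make an angle $3\alpha$. The two facing rays cross, and there is no other crossing.

If $hh'<0$, they make an angle $\alpha$. The facing ray of $\Gamma$ meets the line of the stem of $\Gamma'$ at distance $|h|\sin2\alpha/\sin\alpha=|h|/\kappa$ from the origin. If $|h'|>|h|/\kappa$, this ray crosses that stem and then the far ray of $\Gamma'$, and these are the only two crossings. The case $|h|>|h'|/\kappa$ is symmetric. Between these cases, only the two facing rays cross. The borderline cases are excluded by hypothesis.

So the limiting subdivision consists of the central cell and the stated number of tetrahedra. For large $i$, the tetrahedra persist by continuity, and the central cell persists because it has a diagonal form. Their forms tend to $H_*$, so they are canonical by Lemma 6.

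Conversely, a set of at least four vertices that meets both polygons is non-coplanar even in the limit. If it is canonical for infinitely many $i$, it therefore lies in a cell of the limiting subdivision. It then has the same form as that cell, and so equals it. $\square$

## 4. The rotation

Modulo scaling, $\mathbf v\mapsto\mathbf v\circ\varphi$ is a holomorphic map $F$ in the four coordinates $(x/z,y/z,a,b)$. Let $T=\tanh\tau$.

**Lemma 8.** *The fixed point $\mathbf v_*$ of $F$ is hyperbolic. The eigenvalues of $\Lambda$ are $\lambda^{\pm1}$, where $\lambda=re^{i\theta}$, $r<1$ and $\cos\theta=(1-m)/\sqrt2$. On the corresponding eigenvectors, $f^+/f^-=R^{\pm1}$, where*
$$R=\frac{1+Tp}{1-Tp},\qquad p=\frac{-ud}{(u-1)(\lambda+u+1)},\qquad p^2=\frac{u(c^2-4)}{(u-1)^2(u+2)}.$$

*Proof.* Since $F$ commutes with $w\mapsto-w$, its derivative has two diagonal blocks. On $w=0$, denote logarithmic differentials by dots. With $s=u(2u+c)/(u-1)$, we get from (2) that
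$$\dot z'=s\dot x+(2-s)\dot y-\dot z,\qquad \dot y'=\tfrac2u\dot y+(2-\tfrac2u)\dot z'-\dot x,\qquad \dot x'=\tfrac2u\dot y'+(2-\tfrac2u)\dot z'-\dot y.$$
This linear map has determinant $1$ and trace $11+4(c-1)/u$. After removing the eigenvalue $1$ that comes from scaling, we have a $2\times2$ block with determinant $1$ and non-real trace. So it has no eigenvalue of modulus one.

For the other block, note that $[V_j,V_{j+1}]=z\big(1-(-1)^j(c/d)(a-b)\big)$ to first order. So (1) gives
$$a'=\frac{1-u\zeta}{A}\,a+\frac cd(a-b),\qquad b'=\frac{1-u\zeta^{-1}}{B}\,b+\frac cd(a-b).$$
In the coordinates $(a+b,a-b)$, and with $t=ud/(u-1)$, this reads
$$\Lambda=\begin{pmatrix}-(u+1)&2c/d-t\\-t&-(u+1)\end{pmatrix}.$$
The equation for $u$ implies that
$$(u-1)^2(u+2)=(c^2-2c-4)u+2c,\tag{4}$$
and hence that $t(t-2c/d)=u(u+2)$. So $\det\Lambda=1$ and $(\lambda+u+1)^2=u(u+2)$, and the eigenvectors are $(1,\pm p)$. Since $f^\pm=(a+b)\cosh\tau\pm(a-b)\sinh\tau$, the formula for $R$ follows.

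Finally, $\lambda+\lambda^{-1}=-2(u+1)$. So the numbers $r+r^{-1}\pm2\cos\theta=|\lambda+\lambda^{-1}\pm2|$ are $2\sqrt2$ and $2\sqrt2\,m$. This gives $\cos\theta$, and shows that $r\neq1$. $\square$

Using (3), (4) and $c=4-m^2$, we find
$$|p|^2=\frac{2-c}{m},\qquad (\mathrm{Im}\,p)^2=\frac{(2-c)(m-2)^2(m^2+2m-1)}{4m^2(c+2)},$$
$$T^2=\frac{(2-c)(m^2+2m-1)(1+2m-m^2)}{\big((3-c)\sqrt{c+2}+2\big)^2}.\tag{5}$$
Define
$$\mu=\lambda/R,\qquad \beta=|\arg R|,\qquad \eta=|\arg(1+\kappa\mu)|+|\arg(1+\kappa/\mu)|.$$
The right-hand side of (3) is less than $3$, so $T^2<1/5$. Also $|p|<1$. Hence $|Tp|<1/2$ and $\beta<\pi/3$. As $\cos\theta>-1/2$, it follows that $\mu$ is not a negative real number. In particular, $\eta$ is defined.

**Lemma 9.** *The number $\theta/\pi$ is irrational, and $\beta/\pi$ is transcendental. If $g=2$, then $(\beta+2\eta)/\pi$ is transcendental.*

*Proof.* Every Galois conjugate of $c$ lies in $(-2,2)$. So the field $\mathbb Q(m,\sqrt{c+2})$ is totally real, and every conjugate $m'$ of $m$ has $|m'|>\sqrt2$.

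Some conjugate satisfies $1+2m'-m'^2<0$. Otherwise, all the conjugates would lie in $(\sqrt2,1+\sqrt2\,]$, and the non-zero algebraic integer $m-2$ would have norm of absolute value less than one.

Now $\sin^2\theta=(1+2m-m^2)/2$. Also $\tan\beta=2T|\mathrm{Im}\,p|/(1-T^2|p|^2)$. So, by (5), $\tan^2\beta$ is $1+2m-m^2$ times a non-zero square in the above field. Thus $\sin^2\theta$ and $\tan^2\beta$ each have a negative conjugate. This cannot happen for a rational multiple of $\pi$. Since $e^{i\beta}=(-1)^{\beta/\pi}$ is algebraic, the Gelfond–Schneider theorem shows that $\beta/\pi$ is transcendental.

Now let $g=2$. To three decimal places,
$$\lambda=-0.127+0.266i,\qquad p=-0.593+0.111i,\qquad T=0.434,$$
$$R=0.591e^{0.103i},\qquad 1+\kappa\mu=0.910+0.254i,\qquad 1+\kappa/\mu=0.636-1.023i.$$
Hence $\beta+2\eta$ is an argument of
$$Z=R\left(\frac{1+\kappa\mu}{1+\kappa/\mu}\right)^2,$$
and $|Z|<1$.

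The field $K=\mathbb Q(u,e^{i\pi/8})$ is closed under complex conjugation. It contains $d$, $\kappa$ and $T=(|B|^2-|A|^2)/(|A|+|B|)^2$. So $Z\in K(\lambda)$. Replacing $\lambda$ by $\lambda^{-1}$ negates $p$, and so inverts $R$, $\mu$ and $Z$.

The prime $2\sqrt2-1$ of $\mathbb Z[\sqrt2]$ lies over $7$ and divides $m^2=4-\sqrt2$ exactly once. It is unramified in $K$, since the discriminant $-5-2\sqrt2$ of the equation for $u$ has norm $17$. So $m\notin K$.

The numbers $u(u+2)$ and $\bar u(\bar u+2)$ are complex conjugate, with product $4m^2$. Therefore neither of them, nor their product, is a square in $K$. So some automorphism of $K(\lambda,\bar\lambda)$ fixes $K(\lambda)$ and inverts $\bar\lambda$. It sends $Z/\bar Z$ to $|Z|^2<1$. Hence $Z/\bar Z$ is not a root of unity, and Gelfond–Schneider applies again. $\square$

### Breaking the symmetry

Let $\psi$ be any mapping class of $O$ that has a lift $\Psi$ to $S$, and such that neither $\psi\nu^+$ nor $\psi^{-1}\nu^-$ is invariant under $\iota$.

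Such classes exist. Take a simple closed curve whose isotopy class is not preserved by $\iota$. High powers of the Dehn twist about it move the uniquely ergodic laminations $\nu^\pm$ close to this curve, and hence off the fixed set of $\iota$ in projective lamination space. Infinitely many of these powers lift to $S$.

The curve complex of $O$ is Gromov hyperbolic, its boundary is the space of ending laminations, and its loxodromic mapping classes are the pseudo-Anosov ones [20, 17]. Fix a curve $\gamma$, and consider the sequence $\gamma,\varphi\gamma,\dots,\varphi^N\gamma$ together with its translates under powers of $\varphi^N\psi$. Since $\psi\nu^+\ne\nu^-$, this is a quasigeodesic for large $N$, with constants independent of $N$. So $\varphi^N\psi$ is pseudo-Anosov, and its laminations satisfy $\nu_N^+\to\nu^+$ and $\nu_N^-\to\psi^{-1}\nu^-$.

Take $N=qn$. Then $M_n$ is hyperbolic, by Thurston's theorem. Let $\mathbf v_N$ be the decoration of its fibre group, and put
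$$\mathbf v_{N,k}=\mathbf v_N\circ\varphi^k=\mathbf v\big(\varphi^{-k}\nu_N^-,\ \varphi^{N-k}\psi\nu_N^+\big).$$
By the north–south dynamics of $\varphi$, we have $\mathbf v_{N,k}\to\mathbf v_*$ as $k$ and $N-k$ tend to infinity. For fixed $k$, the limit as $N\to\infty$ is
$$\mathbf v_{\infty,k}=\mathbf v(\varphi^{-k}\psi^{-1}\nu^-,\nu^+).$$
There is a similar limit for fixed $N-k$. In particular, the $\mathbf v_{N,k}$ with $0\le k\le N$ lie in a compact set of doubly degenerate decorations. Let $w_{N,k}$ denote the $w$-coordinate of $\mathbf v_{N,k}$.

**Proposition 10.** *As $k\to\infty$ and $N-2k\to\infty$, the vector $\lambda^{-k}w_{N,k}$ converges to a non-zero $\lambda$-eigenvector of $\Lambda$. Likewise, $\lambda^{-k}w_{N,N-k}$ converges to a non-zero $\lambda^{-1}$-eigenvector.*

*Proof.* We prove the first statement, by Levinson's classical perturbation argument. The second follows on reversing time.

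Write $w_k=w_{N,k}$, and let $w_k^s$ and $w_k^u$ be its components in the eigenspaces of $\lambda$ and $\lambda^{-1}$. An orbit segment that stays near a hyperbolic fixed point is exponentially close to it away from its ends. Also, the $w$-component of $F$ vanishes on $w=0$. So, for some $k_0$ and all $k_0\le k<N-k_0$,
$$|w^s_{k+1}-\lambda w^s_k|\le\epsilon_k|w_k|,\qquad |w^u_k-\lambda w^u_{k+1}|\le\epsilon_k|w_k|.\tag{6}$$
Here $\epsilon_k=O(\varrho^{\min(k,N-k)})$ for some $\varrho<1$. By increasing $k_0$, we make $\sum\epsilon_k$ as small as we wish, uniformly in $N$.

Put $b_k=r^k+r^{N-k}$, and note that $r^{|k-j|}b_j\le b_k$. Let $D=\max|w_k|/b_k$. Sum the first inequality in (6) forwards from $k_0$, and the second backwards from $N-k_0$. This gives
$$D\le O(r^{-k_0})+O\Big(\sum\epsilon_k\Big)D.$$
So $D$ is bounded independently of $N$. Substituting this bound into (6), we obtain, for $k\le N/2$,
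$$\lambda^{-k-1}w^s_{k+1}-\lambda^{-k}w^s_k=O(\varrho^k),\qquad r^{-k}|w^u_k|=O\Big(r^{N-2k}+\sum_{j\ge k}r^{2(j-k)}\epsilon_j\Big).$$
The second expression tends to zero. The first, together with $w_{N,j}\to w_{\infty,j}$ for each fixed $j$, shows that $\lambda^{-k}w^s_{N,k}$ tends to $\lim_j\lambda^{-j}w^s_{\infty,j}$.

Suppose that this limit is zero. The sequence $w_{\infty,j}$ satisfies (6) with $\epsilon_j=O(\varrho^j)$, and we may now sum both inequalities from infinity. So the finite number $D_k=\sup_{j\ge k}r^{-j}|w_{\infty,j}|$ satisfies $D_k\le O(\varrho^k)D_k$. Hence $w_{\infty,k}=0$ for large $k$.

Then $\mathbf v_{\infty,k}$ is invariant under $\iota$, and so is its pair of ending laminations. As $\iota$ fixes $\nu^+$ and commutes with $\varphi$, it fixes $\psi^{-1}\nu^-$. This contradicts the choice of $\psi$. $\square$

## 5. Conclusion of the proofs

**Lemma 11.** *With boundedly many omissions and repetitions, the cells of $M_n$ are those in the $k$th blocks of $\mathbf v_N$, for $0\le k<N$.*

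*Proof.* Fix sequences of flips of an ideal triangulation of $S$ that realise $\Phi$ and $\Psi$. They give a topological ideal triangulation of $M_n$. Its simplices have vertex sets $\varphi^kY$, where $0\le k\le N$ and $Y$ belongs to a fixed finite list. Straightening has degree one, so the straight simplices cover $M_n$.

Normalise the horoballs to be disjoint, so that the Ford vertices lie outside them. The $\mathbf v_{N,k}$ range over a compact set. Hence, for suitable representatives, the simplices spanned by the sets $Y$, with their horoballs removed, lie in one compact set $K\subset\mathbb H^3$. Every Ford vertex of $M_n$ therefore appears in $K$ for some $\mathbf v_{N,k}$.

By Lemma 6, boundedly many appear for each $k$. When $k$ and $N-k$ are large, the same lemma shows that the vertex set of each corresponding cell lies in that of one of finitely many cells of $\mathbf v_*$. So the cell belongs to a block with index close to $k$. This bounds the omissions.

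If a power of the monodromy identifies cells of two blocks, then the corresponding points of the quasigeodesic in §4 are a bounded distance apart. For a non-zero power, this can only happen when both indices are close to $0$ or $N$. $\square$

*Proof of Theorem 3.* Let $w$ be the first limit in Proposition 10, and put $\omega_k=e^{ik\theta}f^+(w)$. For the direction $e^{ik\theta}w$, the numbers in Proposition 7 are, up to a common positive factor,
$$h^-=\mathrm{Re}(\omega_k/R),\qquad h=\mathrm{Re}\,\omega_k,\qquad h'=\mathrm{Re}(\mu\omega_k).$$
Here $f^+(w)\neq0$ because $|Tp|<1$. As $\mu$ is not a negative real, each of the five numbers in Proposition 7 vanishes for just two values of $k\theta$ modulo $2\pi$. These values divide the circle into the required arcs.

Let $\epsilon>0$. Suppose that $k$ and $N-2k$ are sufficiently large, and that $k\theta$ is at least $\epsilon$ from the endpoints of the arcs. By Propositions 7 and 10, and the compactness of the circle, the $k$th block is then the one given by the signs of these five numbers. Since $\theta/\pi$ is irrational, the angles $k\theta$ are equidistributed. So only $o(n)$ values of $k\le N/2$ are exceptional.

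The second half is treated in the same way, with $R$ and $\mu$ replaced by their inverses. Lemma 11 completes the proof. $\square$

*Proof of Theorem 1.* For $s\neq 0$, the proportion of directions $\omega$ for which $\mathrm{Re}\,\omega$ and $\mathrm{Re}(s\omega)$ have opposite signs is $|\arg s|/\pi$. So a proportion $\beta/\pi$ of the blocks contain a thin cell.

The two conditions for $g$ extra tetrahedra are mutually exclusive, and together they hold for a proportion $\eta/\pi$ of the blocks. Inverting $R$ and $\mu$ changes neither $\beta$ nor $\eta$. So the number of cells of $M_n$ is
$$\Big(5g+1+\frac{\beta+g\eta}{\pi}\Big)qn+o(n).$$
For $g=2$, the bracket is approximately $11.85$.

For $g\ge3$, the central and thin cells have $2g\ge 6$ vertices. So the number of cells that are not tetrahedra is
$$\Big(1+\frac\beta\pi\Big)qn+o(n).$$
In both cases, Lemma 9 shows that the coefficient of $n$ is transcendental. $\square$

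*Proof of Theorem 2.* Let $X=\{V_j\}$. The word $\Phi^i\Psi\Phi^j$ has decoration $\mathbf v_{N,k}$, where $N=q(i+j)$ and $k=qj$.

Suppose that the language is context-free. Intersect it with $\Phi^*\Psi\Phi^*$, and rename the letters that follow $\Psi$. These operations preserve context-freeness. By Parikh's theorem [22], the accepted pairs $(i,j)$ form a semilinear set, and so are definable in Presburger arithmetic [12]. Let $J$ be the set of $j$ such that $(i,j)$ is accepted for all large $i$. Then $J$ is also definable. So it is eventually periodic, and has rational density.

However, $X$ spans a canonical cell exactly when the block has a thin cell. The angles $qj\theta$ are equidistributed, so the proof of Theorem 3 shows that $J$ has density $\beta/\pi$. This contradicts Lemma 9. $\square$

*Proof of Theorem 4.* Here decorations are equivariant under the surface group only. Let $\mathbf v$ be the given one. By the first fact in §3, $\mathbf v_k=\mathbf v\circ\Phi^k$ converges to a fibre group $\mathbf v_\Phi$ of $\Phi$.

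Any Ford vertex of $\mathbf v_k$ dual to $X$ lies in a fixed compact set. To see this, put one point of $X$ at infinity. The Ford vertex lies on the hemisphere equidistant from this horoball and a second horoball of $X$. Its height is bounded below, because finitely many isometric discs of $\mathbf v_\Phi$ cover the closed disc beneath the limiting hemisphere.

So, by Lemma 6, whether $k\in E$ is decided by a semi-algebraic condition on finitely many spinors of $\mathbf v_k$. It is therefore determined by the signs of finitely many real-analytic functions $f$, defined near $\mathbf v_\Phi$ on the variety of type-preserving characters.

On this variety, $\mathbf v_\Phi$ is a hyperbolic fixed point of $\Phi$. (See [16]. This is also the statement, proved in [3], that the normalised adjoint twisted Alexander polynomial has no root on the unit circle.) So the $\mathbf v_k$ lie in its stable manifold. By the Poincaré–Dulac theorem for contractions, this manifold has holomorphic coordinates in which $\mathbf v_k=(\lambda_i^kP_i(k))_i$, where $0<|\lambda_i|<1$ and the $P_i$ are polynomials.

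Choose $q$ so that the $q$th powers of the numbers $\lambda_i/|\lambda_i|$ generate a torsion-free group. On a residue class $k=k_0+ql$, the Taylor series of $f$ gives, for large $l$, an absolutely convergent expansion
$$f(\mathbf v_k)=\sum_s s^lP_s(l).$$
Here the $s$ are distinct, the $P_s$ are polynomials, and only finitely many $|s|$ exceed any given positive number.

If every $P_s$ vanishes, then $f(\mathbf v_k)=0$. Otherwise, keep the non-zero terms with the largest $|s|$, and among those the largest degree. After division by a positive factor, $f(\mathbf v_k)$ becomes $P(l\omega)+o(1)$. Here $\omega$ generates a dense subgroup of a connected torus, and $P$ is a non-zero real trigonometric polynomial on that torus.

The zero set of $P$ has measure zero. So, by equidistribution, $f(\mathbf v_k)$ has the sign of $P(l\omega)$ outside a set of density zero. The same torus and the same $\omega$ serve for all the functions $f$, and the theorem follows. $\square$
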